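\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\ad{\operatorname{ad}}
\def\red{\operatorname{red}}
\def\Der{\operatorname{Der}}
\def\Hom{\operatorname{Hom}}
\def\Gr{\operatorname{Gr}}
\def\IGr{\operatorname{IGr}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\s{\mathfrak s}
\def\q{\mathfrak q}
\def\p{\mathfrak p}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\fk{\mathfrak k}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\so{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\pe{\mathfrak{pe}}
\def\spe{\mathfrak{spe}}
\def\psq{\mathfrak{psq}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\def\eps{\varepsilon}

\newcounter{thm}
\def\thm{\medskip\refstepcounter{thm}\noindent{\bf Theorem \arabic{thm}.} }
\newcounter{prop}
\def\prop{\medskip\refstepcounter{prop}\noindent{\bf Proposition \arabic{prop}.} }
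\newcounter{lem}
\def\lem{\medskip\refstepcounter{lem}\noindent{\bf Lemma \arabic{lem}.} }
\newcounter{de}
\def\de{\medskip\refstepcounter{de}\noindent{\bf Definition \arabic{de}.} }
\def\pf{\medskip\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\large\bf ON THE CLASSIFICATION OF HOMOGENEOUS SUPERMANIFOLDS OVER FLAG MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.} Onishchik posed the problem of classifying the
complex homogeneous supermanifolds whose reduction is a given flag manifold
$X$. Answers are known for projective spaces in small odd dimension
\cite{BO2,OP} and, under certain restrictions, for Grassmannians when the odd
isotropy representation is irreducible \cite{OGr}. We prove two classification
theorems that hold in every odd dimension. If $X$ is a flag manifold of a simple
Lie group, then every homogeneous supermanifold over $X$ is a bundle with purely
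odd fibres over $X$, over a flag supermanifold of a simple Lie superalgebra, or
over a member of an explicit supplementary list. No assumption is made on the
transitive supergroup or on the isotropy representation. In particular, every
homogeneous supermanifold over a flag manifold of $E_6$, $E_7$, $E_8$ or $F_4$
is projected.

For an arbitrary flag manifold we find all non-split homogeneous supermanifolds
with irreducible odd isotropy representation. Up to a factor which is an
ordinary flag manifold, they form four series of super-Grassmannians, two
one-parameter families and six exceptional supermanifolds.

\bigskip

\begin{center}
{\bf 1. Preliminaries}
\end{center}

Supermanifolds and Lie supergroups are complex-analytic throughout, as in
\cite{Man,V}. Lie superalgebras are complex and finite-dimensional. We write
$M_{\red}$ for the reduction of a supermanifold $M$ and
$\mathcal J\subset\mathcal O_M$ for the ideal generated by the odd functions.
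One calls $M$ {\it split} if $\mathcal O_M\simeq\bigwedge\mathcal E$ for a
locally free sheaf $\mathcal E$ on $M_{\red}$. It is {\it homogeneous} if some
Lie supergroup $G$ acts transitively on $M_{\red}$ and its fundamental vector
fields span all tangent spaces of $M$. In this case $M\simeq G/H$, see
\cite{V0}. We rely on two theorems of Vishnyakova \cite{V}. The first says that
complex Lie supergroups are equivalent to Harish-Chandra pairs. The second
implies that $G/H$ is split whenever the Lie superalgebra $\g$ of $G$ satisfies
$[\g_\od,\g_\od]=0$.

\de An {\it odd fibration} is a submersion $M\to N$ that induces an isomorphism
of the reductions. Locally it is the projection $N\times\C^{0|r}\to N$. A
supermanifold $M$ is {\it projected} if it admits an odd fibration onto
$M_{\red}$.

\medskip

Split supermanifolds are projected, and a composition of odd fibrations is an
odd fibration.

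A {\it flag manifold} is a quotient $X=S/P$ of a connected semisimple Lie group
by a parabolic subgroup. Suppose that $S$ is simple and $P\ne S$. By a theorem
of Onishchik (see \cite[3.3]{Akh}), the Lie algebra of vector fields on $X$ is
that of $S$, except for certain $X$ with $S$ of type $C_n$, $B_n$ or $G_2$, for
which it is simple of type $A_{2n-1}$, $D_{n+1}$ or $B_3$ respectively. In
particular, $X$ is not a product of two flag manifolds of positive dimension.
We call such an $X$ {\it irreducible}.

A subalgebra of an arbitrary Lie algebra is {\it parabolic} if it contains a
Borel subalgebra. It then contains the radical, and modulo the radical it is a
sum of parabolic subalgebras of the simple factors.

\de A {\it flag pair} $(\g,\h)$ consists of a Lie superalgebra $\g$ and a
subalgebra $\h$ such that $\h_\ev$ is parabolic in $\g_\ev$. We put
$M(\g,\h)=G/H$, where $G$ is the simply connected Lie supergroup of $\g$ and $H$
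is the connected subsupergroup of $\h$. The $\h_\ev$-module $\g_\od/\h_\od$ is
the {\it odd isotropy representation} of the pair.

\medskip

The reduction of $M(\g,\h)$ is a flag manifold. Conversely, let a connected Lie
supergroup act transitively on $M$, where $M_{\red}$ is a flag manifold. The
action on $M_{\red}$ is linear in the anticanonical embedding, so a Borel
subgroup has a fixed point. Since $M_{\red}$ is simply connected,
$M\simeq M(\g,\h)$ for a flag pair. Note that $M(\g,\h)$ does not change if we
divide $\g$ and $\h$ by an ideal of $\g$ contained in $\h$.

\lem\label{basic} {\it Let $(\g,\h)$ be a flag pair, $M=M(\g,\h)$, and let
$\q\subset\g$ be a subalgebra.

{\rm(a)} If $\q\supset\h$ and $\q_\ev=\h_\ev$, then $M\to M(\g,\q)$ is an odd
fibration.

{\rm(b)} If $\q\supset\h$ and $\q_\ev=\g_\ev$, then
$M\simeq M(\q,\h)\times\C^{0|r}$ for some $r$.

{\rm(c)} Let $\q+\h=\g$, and let $\q_\ev$ be an ideal of $\g_\ev$ or contain a
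Levi subalgebra of $\g_\ev$. Then $M\simeq M(\q,\q\cap\h)$. If moreover
$[\q_\od,\q_\od]=0$, then $M$ is split.}

\pf Assertion (a) is clear. In (b), the principal bundle $G\to G/Q$ has a base
with only one point, so $G\simeq\C^{0|r}\times Q$ as a right $Q$-space. In (c),
$(\q,\q\cap\h)$ is a flag pair and $M(\q,\q\cap\h)\to M$ is a local isomorphism.
Both reductions are compact, connected and simply connected, so it is an
isomorphism. The last statement is the criterion of \cite{V}. $\Box$

\medskip

We use Kac's classification \cite{Kac,Sch} in the following form. A simple Lie
superalgebra $\s$ with $\s_\od\neq0$ is generated by $\s_\od$ and belongs to one
of four types.
\begin{itemize}
\item[(I)] $\fsl_{n|m}$ $(n\ne m)$, $\psl_{n|n}$ $(n\ge2)$, $\osp_{2|2n}$,
$\spe_n$ $(n\ge3)$. Here $\s_\od$ is a direct sum of two irreducible
$\s_\ev$-modules, each of which has zero bracket with itself.
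\item[(II)] $\osp_{m|2n}$ $(m\ne2)$, $\Gamma(\sigma)$ with
$\sigma_1\sigma_2\sigma_3\ne0$, $G(3)$, $F(4)$. Here $\s_\ev$ is semisimple,
$\s_\od$ is irreducible, and $\s$ has a non-degenerate even invariant form
$(\,,)$. Its restriction $\omega$ to $\s_\od$ is symplectic.
\item[(Q)] $\psq_n$ $(n\ge3)$.
\item[(C)] $W(n)$ $(n\ge3)$, $S(n)$ $(n\ge4)$, $\widetilde S(n)$ ($n\ge4$ even),
$H(n)$ $(n\ge5)$.
\end{itemize}
The algebra $\Gamma(\sigma)$ is defined for every non-zero triple $\sigma$ with
$\sigma_1+\sigma_2+\sigma_3=0$ and depends on $\sigma$ only up to a factor. Its
even part is $\bigoplus_{i=1}^3\fsl(U_i)$, where the $U_i$ are symplectic planes
and $\fsl(U_i)=S^2U_i$. Its odd part is $U_1\otimes U_2\otimes U_3$, with
\begin{equation}\label{Gamma}
[u_1\otimes u_2\otimes u_3,\,u'_1\otimes u'_2\otimes u'_3]=
\sum_{i}\sigma_i\,u_iu'_i\prod_{j\ne i}\langle u_j,u'_j\rangle .
\end{equation}
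The simple members of this family are the algebras $D(2,1;\alpha)$. If some
$\sigma_i$ is zero, then $\Gamma(\sigma)=\Der\psl_{2|2}$. For every simple
$\s\ne\psl_{2|2}$ the Lie algebra $(\Der\s)_\ev/\s_\ev$ is solvable
\cite[Proposition 5.1.2]{Kac}.

We also need the description of minimal ideals due to Kac and Cheng
\cite{Kac,Cheng}. A non-abelian minimal ideal of a Lie superalgebra is
isomorphic to $\s\otimes\Lambda(k)$, where $\s$ is simple and $\Lambda(k)$ is
the Grassmann algebra on $k\ge0$ generators. Moreover,
\begin{equation}\label{der}
\Der(\s\otimes\Lambda(k))=\Der\s\otimes\Lambda(k)\,\oplus\,1\otimes\Der\Lambda(k).
\end{equation}

A parabolic subalgebra $\p$ of a reductive Lie algebra will always contain a
fixed Borel subalgebra. We denote by $I$ the set of simple roots whose negatives
are not roots of $\p$, and by $\n$ the sum of the root spaces of the nilradical
of $\p$. We denote by $\zeta$ the element of the Cartan subalgebra of the
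semisimple part on which the roots in $I$ equal $1$ and the other simple roots
vanish. Unless another grading is named, {\it degree} means the eigenvalue of
$\zeta$. For $\gl_n$ and $\fsl_n$ the Borel subalgebra is upper triangular, and
$i\in I$ means that $E_{i+1,i}\notin\p$.

If $\s=\bigoplus\s^j$ is a $\Z$-graded algebra of type I or II, we call
$M(\s,\s^{\ge0})$ a {\it flag supermanifold}. For the linear, orthosymplectic
and periplectic series these are Manin's supermanifolds of flags and of
isotropic flags \cite{Man}. We write $\IGr_{k|l}(m|2n)$ for a connected
component of the super-Grassmannian of isotropic $k|l$-dimensional subspaces in
the standard $\osp_{m|2n}$-module. We write $\Pi\Gr_{n,k}$ for the
$\Pi$-symmetric super-Grassmannian with reduction $\Gr_{n,k}$.

The criterion of \cite{V} describes the split homogeneous supermanifolds in
terms of homogeneous vector bundles. The non-split ones have been studied mainly
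by fixing the bundle $\mathcal E$ and computing the cohomology which classifies
the supermanifolds with this retract, see the survey \cite{Lei}. That approach
has required a bound on the odd dimension or a special choice of $\mathcal E$.
We work with the transitive Lie superalgebra instead, and we change it whenever
this is convenient. The results are Theorem~\ref{main1} in Section 2 and
Theorem~\ref{main2} in Section 3.

\bigskip

\begin{center}
{\bf 2. Arbitrary isotropy representation}
\end{center}

In this section $X$ is an irreducible flag manifold. We first show that, up to
odd fibrations, only simple Lie superalgebras have to be considered. For each of
them we then enlarge the odd part of the isotropy subalgebra until it takes a
standard form.

\medskip

\noindent{\it 2.1 Reduction to simple Lie superalgebras.}

\prop\label{simple} {\it Every homogeneous supermanifold $M$ with reduction $X$
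admits an odd fibration onto $M(\s,\h)$ for some flag pair with $\s$ simple.}

\pf Let $M=M(\g,\h)$. We use induction on $\dim\g$. If $\g$ is not simple, it
has an ideal $\fa\ne0,\g$. Since $X$ is irreducible, the image of $\h_\ev$ in
the semisimple quotient of $\g_\ev$ contains all simple factors but one. Hence
either $\fa_\ev\subset\h_\ev$ or $\fa_\ev+\h_\ev=\g_\ev$.

In the first case Lemma~\ref{basic}(a) gives an odd fibration
$M\to M(\g/\fa,(\h+\fa)/\fa)$. In the second case Lemma~\ref{basic}(b),(c) gives
$$
M\simeq M(\fa+\h,\h)\times\C^{0|r}\simeq M(\fa,\fa\cap\h)\times\C^{0|r},
$$
and $M$ has an odd fibration onto $M(\fa,\fa\cap\h)$. In both cases the
induction hypothesis applies to the base. $\Box$

\medskip

If $\s$ is a Lie algebra, then $M(\s,\h)=X$. In 2.2--2.5 we therefore assume
that $\s$ is simple, that $\s_\od\ne0$, and that $M(\s,\h)$ has reduction $X$.
Exactly one simple factor $\fk$ of a Levi subalgebra of $\s_\ev$ is not
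contained in $\h$. We put $\p=\h\cap\fk$. When $\fk$ is a special linear
algebra, the same letter also denotes the corresponding parabolic subalgebra of
the general linear algebra. We look for a subalgebra $\q\supset\h$ with
$\q_\ev=\h_\ev$, in order to apply Lemma~\ref{basic}(a).

\medskip

\noindent{\it 2.2 Types I and II, except the periplectic series.} Let $\s$ be of
type II, and let $\n$ be the nilradical of a parabolic subalgebra
$\h_\ev\subset\s_\ev$. Then $\h_\ev=\n^\perp$ in $\s_\ev$. By invariance of the
form, an $\h_\ev$-submodule $\h_\od\subset\s_\od$ satisfies
\begin{equation}\label{cond}
[\h_\od,\h_\od]\subset\h_\ev\quad\Longleftrightarrow\quad
\omega(\n\h_\od,\h_\od)=0 .
\end{equation}

\prop\label{typeII} {\it Let $\s\ne\spe_n$ be of type I or II. Then
$\h\subset\s^{\ge0}$ for a $\Z$-grading of $\s$ with $\s^{\ge0}_\ev=\h_\ev$. For
type II one can take the grading defined by $2\zeta$.}

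\pf {\it Type II.} We have $\s_\od=U\otimes W$, where $\fk$ acts on $U$ and the
other simple factors act irreducibly on $W$. The module $U$ is the standard
module of $\so_m$ $(m\ne4)$ or of $\fsp_{2n}$, the $7$-dimensional module of
$G_2$, or the spin module of $\so_7$. In each case the weights of $U$ have
multiplicity one, and two weights are comparable unless they are opposite.
Comparable weights are joined by a chain of weights whose successive differences
are simple roots. Further, $\h_\od=A\otimes W$ for a $\p$-submodule
$A\subset U$. By (\ref{cond}), $\n A$ is orthogonal to $A$ with respect to the
invariant form on $U$.

Suppose that $A$ has a weight $\mu$ of negative degree. Moving towards the
highest weight, we may assume that $\mu+\alpha$ is a weight of non-negative
degree for some simple root $\alpha$. Then $\alpha\in I$. The weight
$\mu'=-\mu-\alpha$ is not opposite to $\mu$, and
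$\deg\mu'=-\deg\mu-1\ge\deg\mu$ because degrees lie in $\frac12\Z$. If
$\mu'\ge\mu$, then $\mu'$ is a weight of $A$. If $\mu'<\mu$, the two degrees are
equal and the chain joining $\mu$ to $\mu'$ uses only simple roots outside $I$,
so again $\mu'$ is a weight of $A$. But $\mu+\alpha=-\mu'$ is a weight of
$\n A$, a contradiction. Thus $A$ has only non-negative degrees.

{\it The algebras $\fsl_{n|m}$ and $\psl_{n|n}\ne\psl_{2|2}$.} Write
$\s_\od=V\otimes W^*\oplus W\otimes V^*$ with $\fk=\fsl(V)$, and let
$0=F_0\subset\dots\subset F_r=V$ be the flag of $\p$. The two summands of
$\s_\od$ have no weight in common. Hence
$\h_\od=F_a\otimes W^*\oplus W\otimes F_b^\perp$ for some $a,b$. The bracket
gives $F_a\otimes F_b^\perp\subset\p$, so that $a\le b+1$. Choose $j$ with
$1\le j\le r$ and $a\le j\le b+1$. The required grading is obtained by giving
degree $-i$ to $F_i/F_{i-1}$ and degree $-j$ to $W$.

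{\it The algebra $\osp_{2|2n}$.} Here $\s_\od=W\otimes v_+\oplus W\otimes v_-$.
Let $0=F_0\subset\dots\subset F_r=W$ be the chain of all $\p$-stable subspaces.
The degree of $F_i/F_{i-1}$ is $\frac{r+1}2-i$. Since $\so_2\subset\h$, we have
$\h_\od=F_a\otimes v_+\oplus F_b\otimes v_-$. The bracket gives
$F_aF_b\subset\p\subset S^2W$, so that $a+b\le r+1$. After enlarging $a$ and $b$
we have $a+b=r+1$, and we give $v_\pm$ the degrees $\pm(a-\frac{r+1}2)$.

{\it The algebra $\psl_{2|2}$.} Use (\ref{Gamma}) with $\sigma_3=0$ and
$\fk=\fsl(U_1)$. Let $u_\pm\in U_1$ be the weight vectors. Then
$\h_\od=u_+\otimes U_2\otimes A_+\oplus u_-\otimes U_2\otimes A_-$ with
$A_\pm\subset U_3$. As $u_-^2\notin\h$, we get $\dim A_-\le1$. Give $u_\pm$ the
degrees $\pm1$, and give $U_3$ the degrees $\pm1$ so that $A_-$ lies in degree
$1$. This is the required grading. $\Box$

\medskip

\noindent{\it 2.3 The periplectic series.} Let $V$ have the basis
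$v_1,\dots,v_n$, and put $V_i=\langle v_1,\dots,v_i\rangle$. The algebra $\pe_n$
acts on $V\oplus V^*$, preserving an odd form. Its even part is $\gl(V)$. Its
odd part consists of the symmetric matrices $B:V^*\to V$ and the skew-symmetric
matrices $C:V\to V^*$, and $[B,C]=BC$. The even part of $\spe_n$ is $\fsl(V)$.
Put
$$
x_{ij}=E_{ij}+E_{ji}\in S^2V,\qquad x^*_{ij}=E_{ij}-E_{ji}\in\textstyle\bigwedge^2V^* .
$$
We call a subalgebra {\it monomial} if its odd part is spanned by some of these
elements. For $n\ne4$ their weights with respect to $\fsl(V)$ are distinct, so
$\h$ is monomial.

\lem\label{monomial} {\it A monomial subalgebra of $\pe_n$ whose even part is a
parabolic subalgebra $\p\subset\gl(V)$ preserves a flag of isotropic subspaces
whose stabilizer has even part $\p$.}

\pf Denote the subalgebra by $\h$. If $I$ is empty, we take the empty flag.
Otherwise put $k=\min I$, $l=\max I$, $L_1=V_k$ and $L_2=V_l^\perp\subset V^*$.
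We claim that one of the isotropic subspaces $L_1$, $L_2$, $L_1\oplus L_2$ is
$\h$-stable.

If $L_1$ is not stable, then $x^*_{ij}\in\h$ for some $i\le k$, and applying
$\p$ we get $x^*_{1n}\in\h$. If $L_2$ is not stable, then $x_{ij}\in\h$ for some
$j>l$, and we get $x_{1n}\in\h$. Assume that none of the three subspaces is
stable. There are two possibilities.

The first is that $x^*_{ij}\in\h$ with $i\le k$, $j\le l$. Then $x^*_{1j'}\in\h$
for some $1<j'\le l$, and $[x_{1n},x^*_{1j'}]=E_{nj'}\notin\p$. The second is
that $x_{ij}\in\h$ with $i>k$, $j>l$. Then $x_{i'n}\in\h$ for some $i'>k$, and
$[x_{i'n},x^*_{1n}]$ is a non-zero multiple of $E_{i'1}\notin\p$. Both are
impossible, which proves the claim.

Let $L$ be the stable subspace. The image of $\h$ in the periplectic algebra of
$L^\perp/L$ is again monomial, and its even part is the parabolic subalgebra
formed by the remaining diagonal blocks of $\p$. Induction on $n$ completes the
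flag. $\Box$

\medskip

For $n=4$ the modules $\bigwedge^2V$ and $\bigwedge^2V^*$ over $\fsl(V)$ are
isomorphic, and new subalgebras appear. Put
$y_{kl}=\sum_{a,b}\eps_{klab}E_{ab}\in\bigwedge^2V^*$, where $\eps_{klab}$ is
the alternating symbol. The element $y_{kl}$ has the same weight as $x_{kl}$,
and we denote this weight by $kl$. We have
\begin{equation}\label{xy}
[x_{ij},y_{kl}]=\sum_b(\eps_{kljb}E_{ib}+\eps_{klib}E_{jb}).
\end{equation}
Identify $\s_\od$ with $V\otimes V$ by $v_i\otimes v_j=x_{ij}+y_{ij}$. For
$2\in I$ define
\begin{equation}\label{exotic}
\q_I=\p\oplus(V_2\otimes V+F'\otimes F),\qquad F=V_{\min I},\quad
F'=\begin{cases}V_3,&3\in I,\\ V,&3\notin I.\end{cases}
\end{equation}
This is a subalgebra. Indeed, its weights are non-negative on
$\operatorname{diag}(1,1,-1,-1)$, so its brackets preserve $V_2$. The root
vector $E_{21}$ can only arise from the weights $23$ and $24$, and $E_{43}$ only
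from $14$ and $24$. If $1\in I$, the spaces of weights $23$ and $24$ in $\q_I$
are spanned by $v_2\otimes v_3$ and $v_2\otimes v_4$. If $3\in I$, those of
weights $14$ and $24$ are spanned by $v_1\otimes v_4$ and $v_2\otimes v_4$. By
(\ref{xy}) the bracket vanishes in both cases. For $I=\{2\}$ the subalgebra
$\q_I$ is monomial.

\prop\label{peri} {\it Let $\s=\spe_n$. Then one of the following holds:

{\rm(1)} $\h\subset\s^{\ge0}$ for a $\Z$-grading with $\s^{\ge0}_\ev=\h_\ev$;

{\rm(2)} $n=4$ and $M(\s,\h)\simeq\CP^{3|4}$;

{\rm(3)} $n=4$, $I$ is $\{1,2\}$, $\{2,3\}$ or $\{1,2,3\}$, and an automorphism
of $\s$ that fixes $\s_\ev$ takes $\h$ into $\q_I$.}

\pf The stabilizer of an isotropic flag is the non-negative part of a
$\Z$-grading. So if $\h$ lies in a monomial subalgebra with the same even part,
we adjoin the centre of $\gl(V)$ and obtain (1) from Lemma~\ref{monomial}.

Let $n=4$ and let $\h$ be non-monomial. Denote by $\h_{ij}$, $i<j$, the subspace
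of weight $ij$ in $\h_\od$. The simple root vectors act along the arrows
$$
34\to24\to\{14,\,23\}\to13\to12,
$$
taking $ax_{ij}+by_{ij}$ to the same combination in the next weight. Suppose
that the lowest non-zero $\h_{ij}$ is $\h_{34}$ or $\h_{24}$. It contains
neither $x_{ij}$ nor $y_{ij}$, since otherwise $\h$ would be monomial. Using the
automorphisms $(B,C)\mapsto(tB,t^{-1}C)$, we may then assume that it is spanned
by $v_i\otimes v_j$.

{\it Case $\h_{34}\ne0$.} The vector $v_3\otimes v_4$ generates $V_3\otimes V$
under the Borel subalgebra. By (\ref{xy}),
$[x_{23},v_2\otimes v_4]=\pm E_{21}$ and $[x_{13},v_3\otimes v_4]=\pm E_{32}$.
Hence $I=\{3\}$. A $\p$-submodule larger than $V_3\otimes V$ contains
$v_4\otimes v_3$, so $\h_\od=V_3\otimes V$. Therefore $X=\CP^3$ and
$\mathcal E=\mathcal J/\mathcal J^2\simeq\mathcal O(-1)^4$. The obstructions to
splitting lie in the groups $H^1(\mathcal T_X\otimes\bigwedge^{2i}\mathcal E)$
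and $H^1(\mathcal E^*\otimes\bigwedge^{2i+1}\mathcal E)$, $i\ge1$, see
\cite{Green,Man}. All of them vanish, and we get (2).

{\it Case $\h_{34}=0$, $\h_{24}\ne0$.} The vector $v_2\otimes v_4$ generates
$V_2\otimes V$. Since the weight $34$ is absent, $E_{32}\notin\p$ and
$x_{44}\notin\h$. Also $x_{33}\notin\h$, because
$[x_{33},v_1\otimes v_4]=\pm2E_{32}$. Thus $\h_\od$ is spanned by
$V_2\otimes V$ and some of the vectors $v_3\otimes v_1$, $v_3\otimes v_2$,
$v_4\otimes v_1$. If $v_3\otimes v_2\in\h$, then $x_{23}\in\h$, whence
$E_{21}\in\p$. If $v_4\otimes v_1\in\h$, then $x_{14}\in\h$, whence
$[x_{14},v_2\otimes v_4]=\pm E_{43}\in\p$. So $\h\subset\q_I$, and we get (1) or
(3).

{\it Case $\h_{34}=\h_{24}=0$.} We show that $\p$ and the projections of
$\h_\od$ to $S^2V$ and $\bigwedge^2V^*$ span a subalgebra, which is then
monomial. Let $B$ and $C$ be weight vectors in these projections. If $B=x_{ii}$,
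then $B\in\h$, and $[B,C]$ is the bracket of $B$ with an element of $\h$.
Otherwise both weights are among $12$, $13$, $14$, $23$. The sum of two of these
is never a negative root, so $[B,C]\in\p$. $\Box$

\medskip

\noindent{\it 2.4 The queer series.} The even part of $\psq_n$ is $\gl_n$ modulo
scalars, its odd part is $\fsl_n$, and the bracket of odd elements is the
anticommutator $\{\,,\}$. Call a subset $J\subset I$ {\it isolated} if for every
$i\in J$ those of the numbers $i\pm1$ that lie in $\{1,\dots,n-1\}$ belong to
$I\setminus J$. Thus each $i\in J$ joins two diagonal blocks of $\p$ of size
one. Let $\p_J$ be the parabolic subalgebra defined by $I\setminus J$. Let
$\q_{I,J}$ have even part $\p$ and odd part
\begin{equation}\label{queer}
\{B\in\p_J\cap\fsl_n\ \mid\ B_{ii}+B_{i+1,i+1}=0\ \text{ for all }i\in J\}.
\end{equation}
This is a subalgebra, because the anticommutator of two traceless $2\times2$
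matrices is a scalar. For $J=\varnothing$ we obtain the supermanifolds of
$\Pi$-symmetric flags.

\prop\label{queerprop} {\it If $\s=\psq_n$, then $\h\subset\q_{I,J}$ for an
isolated subset $J\subset I$.}

\pf The space $\h_\od$ is spanned by matrix units and diagonal matrices. Put
$J=\{i\in I\mid E_{i+1,i}\in\h_\od\}$ and let $i\in J$. Then
$H_i=E_{ii}-E_{i+1,i+1}\in\h_\od$. Suppose that $i>1$. If $i-1\notin I$, then
$E_{i+1,i-1}\in\h_\od$ and $\{E_{i+1,i-1},H_i\}=-E_{i+1,i-1}\notin\p$. If
$i-1\in J$, then $\{E_{i+1,i},E_{i,i-1}\}=E_{i+1,i-1}\notin\p$. Hence
$i-1\in I\setminus J$. The same holds for $i+1$, so $J$ is isolated.

Let $E_{ab}\in\h_\od$ and $E_{ab}\notin\p$. Under the Borel subalgebra $E_{ab}$
generates all $E_{i+1,i}$ with $b\le i<a$. Some of these $i$ lie in $I$, and all
such $i$ lie in $J$. As $J$ is isolated, $a=b+1$ and $b\in J$. Finally, for a
diagonal matrix $B\in\h_\od$ and $i\in J$ we have
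$\{B,E_{i+1,i}\}=(B_{ii}+B_{i+1,i+1})E_{i+1,i}$, and this must vanish. $\Box$

\medskip

\noindent{\it 2.5 The Cartan series.} Here $\s$ consists of vector fields in odd
variables $\theta_1,\dots,\theta_n$, and $\s=\bigoplus_{j\ge-1}\s^j$, where
$\s^j$ has the parity of $j$. The algebra $\s^0$ is $\gl_n$ for $W(n)$, $\fsl_n$
for $S(n)$ and $\widetilde S(n)$, and $\so_n$ for $H(n)$. The module $\s^{-1}$
is $\C^n$. This decomposition is a $\Z$-grading, with one exception: for
$\widetilde S(n)$ the space $\s^{-1}$ is spanned by the fields
$(1-\theta_1\cdots\theta_n)\partial_i$, and $[\s^{-1},\s^{-1}]\subset\s^{n-2}$.
We have $\h_\ev=\p\oplus\s^2\oplus\s^4\oplus\cdots$, where $\p$ is a proper
parabolic subalgebra of $\s^0$.

Call a subspace $A\subset\s^{-1}$ {\it admissible} if it is $\p$-stable and
$[A,[A,\s^2]]\subset\p$. In this case
\begin{equation}\label{cartan}
\q_{\p,A}=A\oplus\p\oplus\{D\in\s^1\mid[A,D]\subset\p\}\oplus\bigoplus_{j\ge2}\s^j
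\end{equation}
is a subalgebra, as one sees by comparing degrees.

\prop\label{cartanprop} {\it Let $\s$ be of type C. Then $\h\subset\q_{\p,A}$
for an admissible subspace $A$. Every admissible subspace has dimension at most
$2$, except that $H(5)$ and $H(6)$ also allow $\dim A=3$ with
$A^\perp\subset A$.}

\pf Let $A$ be the projection of $\h_\od$ to $\s^{-1}$. Taking the
$\s^0$-component of $[D,[D',Z]]$, where $D,D'\in\h_\od$ and $Z\in\s^2$, we see
that $A$ is admissible.

Now let $A$ be any admissible subspace. The span of $[\s^{-1},[\s^{-1},\s^2]]$
is a non-central ideal of $\s^0$ and is not contained in $\p$. Hence
$A\ne\s^{-1}$. An element $Z\in\s^2$ defines an alternating trilinear map from
$\s^{-1}$ to $\s^{-1}$, and $Z(A,A,A)\subset A$. For $W(n)$, $S(n)$ and
$\widetilde S(n)$ the subspace $A$ corresponds to
$\partial_1,\dots,\partial_k$ with $k<n$, and the field
$\theta_1\theta_2\theta_3\partial_n$ excludes $k\ge3$. For $H(n)$ we have
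$\s^2=\bigwedge^4\C^n$, and the condition says that
$a\wedge a'\wedge a''\wedge b=0$ for all $a,a',a''\in A$ and $b\in A^\perp$. If
$\dim A\ge3$, the non-zero space $A^\perp$ lies in every $3$-dimensional
subspace of $A$. This forces $\dim A=3$, $A^\perp\subset A$ and $n\le6$.

It remains to prove the inclusion. Let $D=a+D^1+\cdots\in\h_\od$ be a weight
vector, where $a\in\s^{-1}$ and $D^1\in\s^1$. We need $[A,D^1]\subset\p$. If
$a=0$, this follows from the $\s^0$-component of $[\h_\od,D]$. Both $a$ and
$D^1$ can be non-zero only for $H(n)$, since in the other cases $\s^{-1}$ and
$\s^1$ have no common weight. For $H(n)$ the subspace $A$ is stable under the
Borel subalgebra. By the preceding paragraph it is isotropic, or it is the
orthogonal complement of an isotropic plane in $\C^5$. In both cases the sum of
two weights of $A$ is not a negative root. As $D^1$ has the same weight as $a$,
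we get $[A,D^1]\subset\p$. $\Box$

\medskip

For $A=0$, Lemma~\ref{basic}(b) applied to $\s^{\ge0}$ gives
$M(\s,\q_{\p,0})\simeq X\times\C^{0|n}$.

\medskip

\noindent{\it 2.6 The first main result.} Propositions
\ref{simple}--\ref{cartanprop} and Lemma~\ref{basic}(a) together give the
following theorem.

\thm\label{main1} {\it Let $X$ be a flag manifold of a simple complex Lie group,
and let $M$ be a homogeneous supermanifold with reduction $X$. Then $M$ admits
an odd fibration onto $X$ or onto one of the following homogeneous
supermanifolds with reduction $X$:
\begin{enumerate}
\item a flag supermanifold of a simple Lie superalgebra of type I or II;
\item $M(\psq_n,\q_{I,J})$, where $J\subset I$ is isolated, see
{\rm(\ref{queer})};
\item $M(\s,\q_{\p,A})$, where $\s$ is of Cartan type and $A\ne0$ is admissible,
see {\rm(\ref{cartan})};
\item one of the three supermanifolds $M(\spe_4,\q_I)$, of dimensions $5|6$,
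$5|6$ and $6|7$, see {\rm(\ref{exotic})}.
\end{enumerate}}

\noindent{\bf Corollary.} {\it Every homogeneous supermanifold whose reduction
is a flag manifold of $E_6$, $E_7$, $E_8$ or $F_4$ is projected.}

\pf By Onishchik's theorem, a simple group acting transitively on such a
manifold has the same exceptional type. No simple Lie superalgebra with non-zero
odd part has a simple factor of this type in a Levi subalgebra of its even part.
$\Box$

\medskip

\noindent{\bf Remark.} The fibration in Theorem~\ref{main1} need not be
equivariant under a given transitive supergroup, and some members of the list
are themselves projected. We do not classify the homogeneous odd fibrations over
a fixed base. Already over the base $X$ they include the split supermanifolds of
the duals of all globally generated homogeneous vector bundles.

\medskip

Let us work out two cases. Note that a flag supermanifold of type I is split if
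$\s^{\ge0}$ contains one of the two summands of $\s_\od$. This follows from
Lemma~\ref{basic}(c), applied to the sum of $\s_\ev$ and the other summand.

Let $X=\CP^1$. The flag supermanifolds of type I found in 2.2 are then split, and
so is $\IGr_{0|1}(m|2)=\CP^{1|m}$. Hence a homogeneous supermanifold over
$\CP^1$ of any odd dimension is projected, or it has an odd fibration onto one
of the following: the superquadric $\IGr_{1|0}(3|2n)$, the supermanifold
$\IGr_{2|0}(4|2n)$, or a flag supermanifold of dimension $1|4$, $1|7$ or $1|8$
of $D(2,1;\alpha)$, $G(3)$ or $F(4)$ respectively.

Let $X=\Gr_{n,k}$ with $3\le k\le n-3$. Here $\fk=\fsl_n$ and $|I|=1$. There are
no non-zero admissible subspaces and no non-empty isolated subsets. The flag
supermanifolds found in 2.2 are split, and so are those given by the subspaces
$L_1$ and $L_2$ of Lemma~\ref{monomial}. Hence a homogeneous supermanifold over
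$X$ is projected, or it has an odd fibration onto $\Pi\Gr_{n,k}$ or onto one of
the two periplectic super-Grassmannians of isotropic subspaces of dimension
$k|n-k$ and $n-k|k$.

\bigskip

\begin{center}
{\bf 3. Irreducible odd isotropy representation}
\end{center}

In this section the reduction is an arbitrary flag manifold. We say that $M$ has
{\it irreducible odd isotropy} if $M\simeq M(\g,\h)$ for a flag pair whose odd
isotropy representation is irreducible. The algebra $\g_\ev$ may have simple
factors that act trivially on $M_{\red}$. So this condition is weaker than
irreducibility of the homogeneous bundle $\mathcal J/\mathcal J^2$, and it holds
for $\CP^{n|m}$, for instance. We find the possible algebras $\g$, then the
subalgebras $\h$, and finally we decide which of the resulting supermanifolds
are split.

\medskip

\noindent{\it 3.1 The transitive Lie superalgebra.}

\prop\label{reduction} {\it Let $M$ be non-split and have irreducible odd
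isotropy. Then $M\simeq X'\times M(\g,\h)$, where $X'$ is a flag manifold or a
point, $\g_\od/\h_\od$ is irreducible, and $\g$ is of type II, of type Q, or
equal to $\Gamma(\sigma)$ with some $\sigma_i=0$.}

\pf We use induction on the even dimension of $M$. Among the flag pairs with
irreducible odd isotropy representation that define $M$, choose one with
$\dim\g$ minimal. Then $\h$ contains no non-zero ideal of $\g$, and
$$
\text{every proper $\g_\ev$-submodule $U\subset\g_\od$ lies in $\h_\od$.}\eqno(*)
$$
Indeed, otherwise $U+\h_\od=\g_\od$, and Lemma~\ref{basic}(c) allows us to
replace $\g$ by $\g_\ev\oplus U$.

Suppose that $\g$ has a purely even minimal ideal $\fa$. It commutes with
$\g_\od$. It is not contained in $\h$, so it is not abelian. Hence $\fa$ is a
simple Lie algebra and a direct summand of $\g$, and $\h$ decomposes
accordingly. Thus $M$ is the product of a flag manifold of positive dimension
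and a non-split supermanifold with irreducible odd isotropy, and we are done by
induction.

Now assume that $\g$ has no non-zero purely even ideal, and let $\fa$ be a
minimal ideal. If $\fa$ is abelian, then $\fa_\ev\subset\h$, so
$\fa_\od\not\subset\h$. By $(*)$ we get $\fa_\od=\g_\od$, and $M$ is split.
Hence $\fa=\s\otimes\Lambda(k)$ with $\s$ simple.

We claim that $k=0$. Suppose that $k\ge1$. Let $\fa^+=\s\otimes\Lambda^+$, where
$\Lambda^+$ is the maximal ideal of $\Lambda(k)$, and let $\g^+$ be the
normalizer of $\fa^+$ in $\g$. By (\ref{der}), $\g^+\supset\g_\ev+\fa$. Since
$\fa$ is minimal, $\g^+\ne\g$, and $(*)$ gives
$\fa_\od\subset\g^+_\od\subset\h_\od$. The even part of $\fa^+$ is a nilpotent
ideal of $\g_\ev$, so $\fa^+\subset\h$. Suppose that $D\in\h_\od$ is not in
$\g^+$. The component of $D$ in $\Der\Lambda(k)$ then sends some generator
$\theta$ to an invertible element. So $[D,\s\otimes\theta]$ spans $\fa$ modulo
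$\fa^+$, and $\fa\subset\h$, which is impossible. Hence $\h_\od=\g^+_\od$.
Lemma~\ref{basic}(b) now gives $M\simeq M_{\red}\times\C^{0|r}$, a
contradiction.

Thus $\fa=\s$ is simple. As $\s_\od$ generates $\s$, it does not lie in $\h$,
and so $\s_\od=\g_\od$. The centralizer of $\s$ is a purely even ideal, hence
zero. Therefore $\s\subset\g\subset\Der\s$. If $\g_\ev/\s_\ev$ is not solvable,
then $\g=\Der\psl_{2|2}$, as allowed. Otherwise $\g_\ev$ is the sum of $\s_\ev$
and its radical. The radical is a solvable ideal of $\h_\ev$, so it acts on
$\g_\od/\h_\od$ by scalars. The pair $(\s,\s\cap\h)$ therefore defines $M$ and
has irreducible odd isotropy representation. By minimality, $\g=\s$.

Type I is excluded by $(*)$. For type C, $(*)$ gives
$\h=A\oplus\p\oplus\s^{\ge1}$, where $A\subsetneq\s^{-1}$ and $\p\subset\s^0$.
If $\s\ne\widetilde S(n)$, Lemma~\ref{basic}(c) applied to $\s^{-1}\oplus\s^0$
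shows that $M$ is split.

Finally, let $\s=\widetilde S(n)$. The space $[A,\s^1]\subset\p$ preserves $A$,
and the field $\theta_1\theta_2\partial_n$ shows that $\dim A\le1$. Since
$\s^{-1}/A$ is irreducible, $\p$ is the full stabilizer of $A$. Let $A'$ be the
image of $A$ in $W(n)^{-1}$ and $\p'$ its stabilizer in $\gl_n$. Then
$\h'=A'\oplus\p'\oplus W(n)^{\ge1}$ is a subalgebra of $W(n)$ with
$\s+\h'=W(n)$ and $\s\cap\h'=\h$. So $M\simeq M(W(n),\h')$, and this is split by
the argument just given. Hence type C is excluded. $\Box$

\medskip

\noindent{\it 3.2 The isotropy subalgebra.} For the algebras of
Proposition~\ref{reduction}, $\g_\ev$ is semisimple and $\g_\od$ is irreducible
and self-dual. From now on $I$, $\n$ and $\zeta$ refer to
$\h_\ev\subset\g_\ev$, and $\g^j$ is the eigenspace of $\zeta$ with eigenvalue
$j\in\frac12\Z$. Let $\lambda$ be the highest weight of $\g_\od$. Write
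$2\lambda=\sum c_i\alpha_i$ in terms of the simple roots of $\g_\ev$, and put
$$
c=\sum_{i\in I}c_i .
$$
The degrees that occur in $\g_\od$ are $-c/2,\,-c/2+1,\dots,\,c/2$. Every root
of $\g_\ev$ is a difference of two weights of $\g_\od$, so its degree is at most
$c$. The coefficients $c_i$ are as follows.
\begin{center}
\begin{tabular}{ll}
$\osp_{m|2n}$: & $(2,\dots,2)$ for $B_r$,\quad $(2,\dots,2,1,1)$ for $D_r$,\quad
$(2,\dots,2,1)$ for $C_n$;\\
$\Gamma(\sigma)$: & $(c_1,c_2,c_3)=(1,1,1)$;\\
$G(3)$: & $(c_0,c_1,c_2)=(1,4,2)$;\\
$F(4)$: & $(c_0,c_1,c_2,c_3)=(1,1,2,3)$;\\
$\psq_n$: & $(2,\dots,2)$.
\end{tabular}
\end{center}
For $G(3)$ and $F(4)$, the index $0$ denotes the root of the factor $\fsl_2$,
and the roots of $G_2$ and $B_3$ are numbered as in Bourbaki.

\prop\label{candidates} {\it Let $\g$ be as in Proposition~{\rm\ref{reduction}}.
If $\g_\od/\h_\od$ is irreducible and $M(\g,\h)$ is non-split, then
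$c\in\{1,2\}$ and $\h=\g^{\ge0}$. Conversely, for $c\in\{1,2\}$ the pair
$(\g,\g^{\ge0})$ has irreducible odd isotropy representation.}

\pf We have $I\ne\varnothing$, since otherwise the reduction is a point. The
$\h_\ev$-module $\g_\od$ has a unique maximal submodule, namely $\n\g_\od$. More
generally, $\n^j\g_\od$ is the sum of the components of degree at least $j-c/2$.
Thus $\h_\od=\n\g_\od$, and for $c\le2$ this is $\g_\od^{\ge0}$. This also proves
the converse.

For type II, condition (\ref{cond}) reads $\omega(\n^2\g_\od,\n\g_\od)=0$. It is
equivalent to $\n^3\g_\od=0$, that is, to $c\le2$. For any $\Gamma(\sigma)$ the
value $c=3$ would give odd dimension $1$, and then $M(\g,\h)$ is split. For
$\psq_n$ the space $\n\g_\od$ contains all traceless diagonal matrices, so
$J=\varnothing$ in Proposition~\ref{queerprop}. Hence $\h_\od$ has no negative
degrees, and $c=2$. $\Box$

\medskip

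For $\psq_n$ we obtain $\Pi\Gr_{n,k}$. For $\osp_{m|2n}$ we obtain
$\IGr_{k|0}(m|2n)$ with $1\le k\le m/2$, $\IGr_{0|l}(m|2n)$ with $1\le l\le n$,
and $\IGr_{r|n}(2r|2n)$. Among these, $c=1$ exactly for $\IGr_{r|0}(2r|2n)$ and
$\IGr_{0|n}(m|2n)$.

\medskip

\noindent{\it 3.3 The splitting problem.} Let $c\in\{1,2\}$ and
$M=M(\g,\g^{\ge0})$. We use grading vector fields, a method due to Koszul and to
Onishchik and Serov \cite{Kosz,OS}; see also \cite{V2}. Let
$\xi=\sum\theta_i\xi_i$, where $(\xi_i)$ is a basis of $\g_\od^{-c/2}$ and the
$\theta_i$ are odd variables.

\lem\label{operator} {\it Suppose that $X'\times M$ is split for some complex
manifold $X'$.

{\rm(a)} If $c=2$, there is a quadratic function $q(\xi)$ with values in
$\g^{-2}$ such that $(\ad\xi)^2Y=[q(\xi),Y]$ for all $Y\in\g^1_\ev$.

{\rm(b)} If $c=1$, then $(\ad\xi)^3Y=0$ for all $Y\in\g^1$.}

\pf Multiplication of $\bigwedge^p\mathcal E$ by $p$ defines an even vector
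field on $X'\times M$. Restrict its component along $M$ to $\{x'\}\times M$ for
a point $x'\in X'$. We get an even vector field $w$ on $M$ with
$(w-p)\mathcal J^p\subset\mathcal J^{p+1}$ for $p=0,1$. Such fields form a
finite-dimensional affine space on which the semisimple group $G_{\red}$ acts.
We may therefore assume that $w$ commutes with $\g_\ev$.

We work in the chart $v\mapsto\exp(v)H$, $v\in\g^{<0}$. The algebra $\g^0_\ev$
acts linearly in it. In particular $\zeta$ is a weighted Euler field, and $w$
has weight zero. The brackets in $\g^{<0}$ have degree at most $-c$. Hence, up
to a common sign, the field of $Y\in\g_\ev$ sends the $\g^{-c/2}$-component of
$v$ to the $\g^{-c/2}$-component of $e^{-\ad v}Y$.

(a) Write $v=x+\xi+z$ with $x\in\g^{-1}_\ev$ and $z\in\g^{-2}$. The weights force
$w(x)=0$, $w(\xi)=\xi$ and $w(z)=q(\xi)$ with $q$ quadratic. For $Y\in\g^1_\ev$
we have
$$
Y(x)=\tfrac12(\ad x)^2Y+\tfrac12(\ad\xi)^2Y-[z,Y].
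$$
The equation $w(Y(x))=Y(w(x))=0$ is the required identity.

(b) Write $v=\xi+z$ with $z\in\g^{-1}$. Again $w(\xi)=\xi$ and $w(z)=q(\xi)$,
where now $q\in\Hom_{\g^0}(\bigwedge^2\g^{-1/2},\g^{-1})$. We claim that $q=0$.
By duality, the equivariant bilinear maps $\g^{-1/2}\times\g^{-1/2}\to\g^{-1}$
form the space $\Hom_{\g^0}(\g^1\otimes\g^{-1/2},\g^{1/2})$. The modules
$\g^{\pm1/2}$ are irreducible and the weights of $\g^1$ have multiplicity one,
so this space has dimension at most one. It contains the action of $\g^1$, which
corresponds to the bilinear forms $\omega(Y\xi_i,\xi_j)$, where $\omega$ is the
invariant symplectic form on $\g_\od$. These forms are symmetric, so there is no
non-zero alternating map, and $q=0$. For $Y\in\g^1$ we have
$$
Y(\xi)=-\tfrac16(\ad\xi)^3Y+[z,[\xi,Y]].
$$
The field $w$ multiplies the first term by $3$ and the second by $1$. Since
$w(Y(\xi))=Y(w(\xi))=Y(\xi)$, the first term vanishes. $\Box$

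\prop\label{nonsplit} {\it The supermanifold $M$ is split in the following
cases: $\IGr_{0|1}(m|2n)$; $\IGr_{0|n}(1|2n)$; and $\g=\Gamma(\sigma)$ with
$I=\{i\}$, when the two parameters other than $\sigma_i$ are equal. In all other
cases $X'\times M$ is non-split for every $X'$.}

\pf {\it The split cases.} We have $\IGr_{0|1}(m|2n)=\CP^{2n-1|m}$. The case of
$\Gamma(\sigma)$ is $\IGr_{0|1}(4|2)$. Let $\g=\osp_{1|2n}$, and let $F\subset W$
be the Lagrangian subspace stabilized by $\h_\ev$. In the notation of 2.2, embed
$\g$ in $\s=\osp_{2|2n}$ with odd part $W\otimes(v_++v_-)$. Put
$$
\q=\h_\ev\oplus\so_2\oplus W\otimes v_+\oplus F\otimes v_- .
$$
Then $\g+\q=\s$ and $\g\cap\q=\h$. So $M\simeq M(\s,\q)$, which is split because
$\q$ contains a summand of $\s_\od$.

{\it The remaining cases with $c=2$.} For $\psq_n$ and $\Gamma(\sigma)$ we have
$\g^{-2}=0$, and Lemma~\ref{operator}(a) would give $(\ad\xi)^2Y=0$. For
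$\psq_n$, $\xi$ is an $(n-k)\times k$ matrix of odd variables, and
$(\ad\xi)^2Y=\pm2\xi Y\xi$. If $Y$ is a matrix unit, the entries of $\xi Y\xi$
are $\theta_{a1}\theta_{1b}$. They are not all zero, since $n\ge3$. For
$\Gamma(\sigma)$ with $I=\{1,2\}$, let $e_i,f_i$ be the root vectors of
$\fsl(U_i)$. By (\ref{Gamma}), $(\ad\xi)^2e_1$ and $(\ad\xi)^2e_2$ equal
$\sigma_2\theta_1\theta_2f_2$ and $\sigma_1\theta_1\theta_2f_1$ up to non-zero
factors. They are not both zero.

For the other algebras, pair the identity of Lemma~\ref{operator}(a) with $Y$.
The right side gives $(q(\xi),[Y,Y])=0$. The left side gives
$\pm\sum\theta_i\theta_j\,\omega(Y\xi_i,Y\xi_j)$. As $\omega$ is alternating and
non-degenerate, we would get $Y^2\g_\od=0$ for all $Y\in\g^1_\ev$. Each of the
following elements violates this.
\begin{itemize}
\item For $\IGr_{k|0}$ with $k<m/2$, let $A\subset\C^m$ be the isotropic
subspace. Take $Y=a\wedge u$, where $0\ne a\in A$ and $u\in A^\perp$ is not
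isotropic.
\item For $\IGr_{0|l}$ with $2\le l<n$, let $A\subset\C^{2n}$ be the isotropic
subspace. Take $Y=a_1u_1+a_2u_2$, where $a_1,a_2\in A$ are independent and
$u_1,u_2\in A^\perp$ have non-zero product.
\item For $\IGr_{r|n}(2r|2n)$, and for $F(4)$ with $I=\{0,1\}$, take
$Y=Y_1+Y_2$, where $Y_1,Y_2$ are root vectors for the two roots in $I$. Then
$Y^2=2Y_1Y_2\ne0$.
\item For $G(3)$ with $I=\{2\}$, take a root vector of the short root
$\alpha_1+\alpha_2$.
\item For $F(4)$ with $I=\{2\}$, take the sum of root vectors for
$\eps_1+\eps_3$ and $\eps_2-\eps_3$.
\end{itemize}

{\it The remaining cases with $c=1$.} Assume first that $\g$ is of type II. We
write $e_\beta$ for root vectors and $h_\beta$ for the element of the Cartan
subalgebra with $\nu(h_\beta)=(\beta,\nu)$. Let $\gamma$ be an even root of
degree $1$ and $Y=e_\gamma$. Let $\beta,\beta',\nu$ be distinct odd roots of
degree $-1/2$ with $\beta+\beta'=-\gamma$. We have
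$$
[e_\beta,[e_{\beta'},Y]]=th_\beta,\qquad[e_{\beta'},[e_\beta,Y]]=t'h_{\beta'},
\qquad t,t'\ne0 .
$$
The sum of these two elements is $[[e_\beta,e_{\beta'}],Y]\in\C h_\gamma$. Hence
$t=t'$.

Put $P=\ad(\theta_1e_\beta+\theta_2e_{\beta'})$ and $R=\ad(\theta_3e_\nu)$. Then
$P^2Y=\pm t\theta_1\theta_2(h_\beta-h_{\beta'})$, and therefore
\begin{equation}\label{cubic}
RP^2Y=\pm t\,\theta_1\theta_2\theta_3\,(\beta-\beta',\nu)\,e_\nu .
\end{equation}
The commutator $K=[P,R]$ commutes with $P$ and $R$. So the part of $(P+R)^3Y$
that contains $\theta_3$ is
$$
(P^2R+PRP+RP^2)Y=3(RP^2+KP)Y.
$$
If neither $\nu+\beta$ nor $\nu+\beta'$ is a root, then $K=0$, and this equals
$3RP^2Y$. If $\nu+\gamma$ is not a root, then $0=P^2RY=(RP^2+2KP)Y$, and it
equals $\frac32RP^2Y$. In either situation Lemma~\ref{operator}(b) and
(\ref{cubic}) show that $X'\times M$ is non-split provided that
$(\beta-\beta',\nu)\ne0$.

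We use the standard notation $\eps_i,\delta_j$ for the roots \cite{Kac}. For
$\IGr_{0|n}(m|2n)$ with $m\ge3$ and $n\ge2$, take
$$
\gamma=2\delta_1,\qquad\beta,\beta'=-\delta_1\pm\eps_1,\qquad\nu=\eps_1-\delta_2 .
$$Then $\nu+\gamma$ is not a root and $(\beta-\beta',\nu)\ne0$.

In the other cases we choose pairwise orthogonal even roots
$\gamma_1,\gamma_2,\gamma_3$ as in the table.
\begin{center}
\begin{tabular}{l|l}
 & $\gamma_1,\ \gamma_2,\ \gamma_3$\\ \hline
$\IGr_{r|0}(2r|2n)$ & $\eps_1+\eps_2,\ \ \eps_1-\eps_2,\ \ 2\delta_1$\\
$F(4)$, $I=\{1\}$ & $\eps_1+\eps_2,\ \ \eps_3,\ \ \delta$\\
$F(4)$, $I=\{0\}$ & $\delta,\ \ \eps_1+\eps_2,\ \ \eps_3$\\
$G(3)$, $I=\{0\}$ & $2\delta,\ \ \eps_1-\eps_2,\ \ \eps_1+\eps_2$\\
$\Gamma(\sigma)$, $I=\{1\}$ & the three simple roots of $\g_\ev$
\end{tabular}
\end{center}
Put $\gamma=\gamma_1$,
$\beta,\beta'=\frac12(-\gamma_1\pm(\gamma_2+\gamma_3))$ and
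$\nu=\frac12(-\gamma_1+\gamma_2-\gamma_3)$. Then $\nu+\beta=\gamma_2-\gamma_1$
and $\nu+\beta'=-\gamma_1-\gamma_3$ are not roots, and
$$
2(\beta-\beta',\nu)=(\gamma_2,\gamma_2)-(\gamma_3,\gamma_3).
$$
This is non-zero in the first four rows. In the last row $(\gamma_i,\gamma_i)$
is proportional to $\sigma_i$, and $(P+R)^3Y$ has a term which is a fixed
non-zero multiple of $(\sigma_2-\sigma_3)\theta_1\theta_2\theta_3e_\nu$. The
structure constants (\ref{Gamma}) are linear in $\sigma$, so this remains true
when some $\sigma_i$ is zero. $\Box$

\medskip

\noindent{\it 3.4 The second main result.} Propositions
\ref{reduction}--\ref{nonsplit} give the complete list.

\thm\label{main2} {\it The non-split homogeneous supermanifolds over flag
manifolds with irreducible odd isotropy are exactly the products $X'\times M$,
where $X'$ is a flag manifold or a point and $M$ is one of the following:
\begin{enumerate}
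\item $\Pi\Gr_{n,k}$, where $n\ge3$ and $0<k<n$;
\item $\IGr_{k|0}(m|2n)$, where $m\ge3$, $n\ge1$ and $1\le k\le m/2$;
\item $\IGr_{0|l}(m|2n)$, where $m\ge1$, $m\ne2$, $2\le l\le n$ and
$(m,l)\ne(1,n)$;
\item $\IGr_{r|n}(2r|2n)$, where $r\ge2$ and $n\ge1$;
\item $M(\g,\g^{\ge0})$ for one of the following $\g$ and $I$:
\end{enumerate}}
\begin{center}
\begin{tabular}{l|l|l|l}
$\g$ & $I$ & $M_{\red}$ & $\dim M$\\ \hline
$\Gamma(\sigma)$, $\sigma_2\ne\sigma_3$ & $\{1\}$ & $\CP^1$ & $1|4$\\
$\Gamma(\sigma)$ & $\{1,2\}$ & $\CP^1\times\CP^1$ & $2|2$\\
$G(3)$ & $\{0\}$ & $\CP^1$ & $1|7$\\
$G(3)$ & $\{2\}$ & the adjoint variety of $G_2$ & $5|4$\\
$F(4)$ & $\{0\}$ & $\CP^1$ & $1|8$\\
$F(4)$ & $\{1\}$ & the quadric $Q^5$ & $5|8$\\
$F(4)$ & $\{2\}$ & the isotropic planes in $\C^7$ & $7|4$\\
$F(4)$ & $\{0,1\}$ & $\CP^1\times Q^5$ & $6|4$
\end{tabular}
\end{center}

The two families contain the members of series 2 and 4 that belong to
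$\osp_{4|2}$. Reading off the reductions, we obtain the following statement.

\medskip

\noindent{\bf Corollary.} {\it Over a Grassmannian $\Gr_{n,k}$ other than
$\CP^1$, $\CP^3$ and $\Gr_{4,2}$, the only non-split homogeneous supermanifold
with irreducible odd isotropy is $\Pi\Gr_{n,k}$.}

\medskip

It remains to compare these theorems with earlier work. The closest result is
Onishchik's theorem \cite{OGr}, which characterizes $\Pi\Gr_{n,k}$ as in the last
corollary under certain restrictions on $n$ and $k$. Homogeneous supermanifolds
over $\CP^1$ of odd dimension at most $3$ were classified by Bunegina and
Onishchik \cite{BO2}. Those over $\CP^n$ of odd dimension at most $n$ were
studied by Onishchik and Platonova \cite{OP}. The supermanifolds with retract
$(X,\Omega_X)$, where $X$ is an irreducible Hermitian symmetric space, were
classified in \cite{OCot}. Alekseevsky and Santi \cite{AS} studied a different
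irreducibility condition, imposed on the whole tangent superspace of a
transitive graded Lie superalgebra.

Most of the supermanifolds in our lists are familiar. What is new is that the
lists are complete. Green's first non-split supermanifold \cite{Green} is
$\IGr_{1|0}(3|2)$. The super-Grassmannians were constructed by Manin \cite{Man}.
Non-splitness was proved for series 1 in \cite{Man,OCot} and for series 4 in
\cite{OS}. The two families attached to $\Gamma(\sigma)$ go back to \cite{BO1}.
If $\s=W(n)$ and $\p$ is the stabilizer of $A$, then $M(\s,\q_{\p,A})$ is a
curved super-Grassmannian, which parametrizes the subsupermanifolds of
$\C^{0|n}$ of dimension $0|\dim A$. For these and their Hamiltonian analogues,
see \cite{OCurved}.

One case is covered by neither theorem: a reducible odd isotropy representation
over a product of flag manifolds. There the proof of Proposition~\ref{simple}
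only represents $M$ as an iterated bundle whose fibres are copies of $\C^{0|1}$
and homogeneous spaces of simple Lie superalgebras.

\end{document}
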